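\documentclass[a4paper,12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{rmk}{Remark}
\newenvironment{condition}[1]
  {\par\medskip\noindent\textbf{Condition (#1).}\itshape}{\par\medskip}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt}

\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\ann}{ann}

\title{A Criterion for Monoids and Categories\\
over which every Act is $\omega$-Stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A countable monoid is an $\omega$-stabilizer if every set on which it acts has
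an $\omega$-stable theory. In 1995, Mustafin and Poizat characterized the regular
$\omega$-stabilizers and asked whether there is a non-regular one. We show that
there is none. More generally, we determine the countable categories all of whose
set-valued functors are $\omega$-stable, that is, the $\omega$-stable varieties of
many-sorted unary algebras. We give three equivalent characterizations, the last
of which is purely algebraic.
\end{abstract}

Let $S$ be a countable monoid. An \emph{$S$-act}, or \emph{polygon}, is a set with
a left action of $S$. It is a first-order structure, with one unary function for
each element of $S$. The monoid is called an \emph{$\omega$-stabilizer} if the
complete theory of every $S$-act is $\omega$-stable. The following results relate
the algebra of $S$ to the stability of its acts.
\begin{enumerate}[label=(K\arabic*)]
\item All $S$-acts are stable if and only if the principal left ideals of $S$ form
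a chain. They are all superstable if and only if this chain also satisfies the
ascending chain condition \cite{Mus}.
\item A countable group is an $\omega$-stabilizer if and only if it has countably
many subgroups \cite{Mus,MP}.
\item The $\omega$-stabilizers have been characterized among the \emph{regular}
monoids, those in which $a\in aSa$ for all $a$ \cite{MP}.
\end{enumerate}

Mustafin and Poizat \cite{MP} left open the existence of a non-regular
$\omega$-stabilizer. We prove that every $\omega$-stabilizer is regular, which
completes the classification. We obtain this from a criterion that applies to any
countable category $\cC$. An \emph{act} over $\cC$ is a functor $\cC\to\Set$,
regarded as a structure with one sort, possibly empty, for each object. We say that
$\cC$ is \emph{universally $\omega$-stable} if all its acts are $\omega$-stable.
Acts over categories are the same thing as many-sorted unary algebras, which are
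one of the building blocks in the structure theory of superstable varieties
\cite{HV,HSV}.

No bound on the number of left ideals can settle the question. There are left
simple semigroups with no idempotent, such as the duals of the Baer--Levi
semigroups \cite[Ch.~8]{CP}, and adjoining an identity to one of them gives a
non-regular monoid with only two left ideals. We rule these out by looking at the
other side: their principal \emph{right} ideals contain a dense chain, whose cuts
give continuum many types.

\begin{rmk}
Lemma~\ref{lem:chain} below is the necessity part of (K1), stated for categories;
see \cite{HV} for the many-sorted setting. The reduction of the problem for monoids
to the case of at most two left ideals, which Lemma~\ref{lem:height} extends to
categories, goes back to \cite{Mus,MP}, and for regular monoids
Corollary~\ref{cor:monoid} is a form of (K3). What is new is the removal of the
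regularity hypothesis and the classification for categories. We prove everything
we use, apart from textbook model theory \cite{TZ}.
\end{rmk}

\paragraph{Notations} The composite of $f:X\to Y$ and $g:Y\to Z$ is written $gf$.
The free act $\cC(X,-)$ is written $F_X$. An element $x$ of sort $X$ in an act
generates a subact $\gen x$, and $\ann(x)$ is the congruence
$\{(f,g):fx=gx\}$ on $F_X$. An act is \emph{simple} if it is non-empty and
generated by each of its elements. ``Countable'' includes finite.

\section{Three characterizations of universal $\omega$-stability}

An act extends uniquely, up to isomorphism, to the Cauchy completion of $\cC$. The
new sorts are the sets of fixed points of the idempotents, so they are definable in
the old ones. Splitting idempotents thus has no effect on $\omega$-stability, and
we assume from now on that $\cC$ is countable and Cauchy-complete.

Recall that a structure is \emph{small} if its theory has countably many types over
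the empty set in each finite tuple of variables. An $\omega$-stable structure is
superstable and small. The converse fails in general, but it will hold for the class
of all acts taken together.

\begin{condition}{W1}
Every act is superstable and small.
\end{condition}

The \emph{local formulas} form the least class of formulas in one free variable
that contains the equations $fx=gx$, is closed under Boolean operations, and
contains together with $\theta$ the formulas
\[
\theta(fx)\qquad\text{and}\qquad \exists^{\ge n}y\,\bigl(fy=x\wedge\theta(y)\bigr)
\]
for all $n$ and all arrows $f$ of suitable sorts. A \emph{local type} is the set of
local formulas satisfied by some element of some act.

\begin{condition}{W2}
\begin{enumerate}
\item For each $X$, the subacts of $F_X$ form a chain satisfying the ascending
chain condition.
\item There are only countably many local types.
\end{enumerate}
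\end{condition}

For the last condition we need three definitions. An object $Y$ is \emph{low} if
every arrow out of $Y$ is a split monomorphism, or equivalently if $F_Y$ is simple.
The other objects are \emph{high}. A split epimorphism out of a low object is
invertible. It follows that every arrow between low objects is invertible, since
its retraction is.

Let $Y$ be low and let $O$ be a transitive $\Aut(Y)$-set. The groupoid $\cG(Y,O)$
has as objects the pairs $(X,\varphi)$, where $X$ is high, $\cC(X,Y)$ is non-empty
and $\varphi:\cC(X,Y)\to O$ is $\Aut(Y)$-equivariant. An arrow
$(X,\varphi)\to(X',\varphi')$ is an isomorphism $g:X\to X'$ such that
$\varphi'(u)=\varphi(ug)$ for all $u:X'\to Y$. We abbreviate $(X,\varphi)$ to
$\varphi$.

The set $\Sub(\Gamma)$ of subgroups of a group $\Gamma$ is a closed subspace of
$2^\Gamma$. This is the Chabauty topology. We call $\Gamma$ \emph{thin} if there is
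no infinite sequence of subgroups $\Delta_0,\Delta_1,\dots$ in which each $\Delta_n$
has a neighborhood containing no conjugate of any $\Delta_m$ with $m\ne n$. Finite
groups are thin, and $\mathbb Z$ is not.

\begin{condition}{W3}
\begin{enumerate}
\item Each $F_X$ has only countably many congruences.
\item For each high $X$, there is an arrow $a:X\to Y$ with $Y$ low such that every
non-invertible arrow out of $X$ is of the form $ga$.
\item Each groupoid $\cG(Y,O)$ has finitely many isomorphism classes, and the
automorphism groups of its objects are thin.
\end{enumerate}
\end{condition}

\begin{thm}\label{thm:main}
For a countable Cauchy-complete category, each of \textup{(W1)}, \textup{(W2)} and
\textup{(W3)} holds if and only if the category is universally $\omega$-stable.
\end{thm}

The answer to the question of Mustafin and Poizat is the one-object case.

\begin{cor}\label{cor:monoid}
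Every $\omega$-stabilizer is regular. More precisely, a countable monoid $S$ with
group of units $G$ is an $\omega$-stabilizer if and only if it has countably many
left congruences and either $S=G$ or there is an idempotent $e$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S\setminus G=Se$, and this is a minimal left ideal;
\item the homomorphism $\rho:G\to eSe$, $g\mapsto eg$, has image of finite index in
the group $eSe$;
\item every subgroup of $G$ containing $\ker\rho$ is thin.
\end{enumerate}
\end{cor}

\begin{proof}
We spell out (W3) for the Cauchy completion of $S$. Its objects are the idempotents,
and the arrows $e\to e'$ are the elements of $e'Se$. The free act on $e$ corresponds
to the $S$-act $Se$, a quotient of $S$. Hence (W3)(i) says that $S$ has countably
many left congruences, and $e$ is low exactly when $Se$ is a minimal left ideal. If
$S=G$, there is no high object and we are done. Assume $S\ne G$, so that $1$ is high.

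Suppose that (W3)(ii) holds, and let $a:1\to e$ be the arrow it provides. The left
ideal $Sa$ contains all non-units. It is a quotient of $Se$, so it is minimal, and
it contains no unit since $1$ is high. As $e$ is a non-unit, $Se=Sa$ and (a) holds.
Conversely, (a) implies that all idempotents other than $1$ are low, and that each
non-invertible arrow $f$ out of $1$ satisfies $f=fe$. This gives (W3)(ii).

Assume (a). No element of $eS$ is a unit, so $eS$ is equal to the group $H=eSe$. In
particular $ege=eg$ for $g\in G$, and $\rho$ is a homomorphism. An equivariant map
$H\to O$ amounts to a point of $O$, so $\cG(e,O)$ is the groupoid of the action of
$G$ on $O$ through $\rho$. This action has finitely many orbits for every transitive
$O$ if and only if (b) holds. The stabilizers that occur are the groups
$\rho^{-1}(L)$ with $L\le H$. Thus (W3)(iii) is equivalent to (b) and (c).

Finally, units are regular. If $b\in Se$, then $e=rb$ for some $r$ by minimality,
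and $brb=be=b$.
\end{proof}

\section{The proof}

Universal $\omega$-stability implies (W1). The lemmas of this section lead from (W1)
to (W2), then to (W3), and back to universal $\omega$-stability.

\begin{lem}\label{lem:chain}
If every act is superstable, then \textup{(W2)(i)} holds.
\end{lem}

\begin{proof}
Suppose that $f,g\in F_X$ satisfy $f\notin\gen g$ and $g\notin\gen f$. Take one copy
of $F_X$ for each pair of natural numbers $i\le j$, and identify $(u,i,j)$ with
$(u,i',j')$ when
\[
\bigl(u\in\gen f\text{ or }j=j'\bigr)\quad\text{and}\quad
\bigl(u\in\gen g\text{ or }i=i'\bigr).
\]
This is a congruence. In the quotient, there is an $x$ with $fx=[f,i,i]$ and
$gx=[g,j,j]$ if and only if $i\le j$. This is the order property, a contradiction.
So the cyclic subacts of $F_X$ form a chain.

Suppose that $\gen{f_0}\subsetneq\gen{f_1}\subsetneq\cdots$ in $F_X$, and let
$\lambda=\beth_\omega$. Take one copy of $F_X$ for each $\sigma\in\lambda^\omega$.
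Identify $(u,\sigma)$ with $(u,\sigma')$ whenever, for some $n$, we have
$u\in\gen{f_n}$ and $\sigma|_n=\sigma'|_n$. Together with equality this is a
congruence, and $f_n[1,\sigma]=f_n[1,\sigma']$ holds exactly when
$\sigma|_n=\sigma'|_n$. There are $\lambda$ elements of the form $f_n[1,\sigma]$, and
over them the elements $[1,\sigma]$ realize $\lambda^{\aleph_0}>\lambda$ types. This
contradicts superstability, since $\lambda\ge2^{\aleph_0}$.

Hence every non-empty subact of $F_X$ has a largest cyclic subact, and so is cyclic.
\end{proof}

\begin{lem}\label{lem:local}
If every act is small, then \textup{(W2)(ii)} holds.
\end{lem}

\begin{proof}
By induction on formulas, an element of an act $A$ satisfies the same local formulas
in $A$ as in any disjoint union $A\sqcup B$. For each local formula that is satisfied
in some act, choose one such act, and let $U$ be the disjoint union of the chosen
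acts. Every local type is finitely satisfiable in $U$, so it extends to a complete
type of the theory of $U$. Distinct local types have distinct extensions, and $U$ is
small.
\end{proof}

We now start from (W2). Let $I_X\subseteq F_X$ be the set of arrows out of $X$ that
are not split monomorphisms. It is the largest proper subact of $F_X$, and it is
non-empty exactly when $X$ is high. In the next proof, we code sets of integers by
the sizes of fibers. The fibers in a free act may all be infinite, so we build our
acts from the subobject classifier instead.

\begin{lem}\label{lem:height}
If \textup{(W2)} holds and $X$ is high, then $I_X$ is simple.
\end{lem}

\begin{proof}
Let $\Omega$ be the act whose elements of sort $Z$ are the subacts $K$ of $F_Z$, with
$fK=\{g:gf\in K\}$. In each sort, write $\top$ for the full subact. Then $fK=\top$ if
and only if $f\in K$, and the elements $\top$ form a subact of $\Omega$.

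By (W2)(i), $I=I_X$ is generated by one arrow $a:X\to Y$. For $K$ of sort $X$, the
element $aK$ determines $K\cap I$. Since every proper subact of $F_X$ lies in $I$, we
obtain:
\begin{itemize}
\item[$(*)$] In $\Omega$, the preimages of $\top$ under $a$ are $\top$ and $I$. Every
other element of sort $Y$ has at most one preimage under $a$.
\end{itemize}

Suppose that $I$ is not simple. Then there is $c:Y\to Z$ such that $J=\gen{ca}$ does
not contain $a$. Thus $aJ\ne\top$ and $caJ=\top$.

Let $E$ be an infinite set of integers $\ge3$. Let $W$ be the act obtained by gluing
copies $\Omega_n$ of $\Omega$, for $n\in E$, along the elements $\top$. Define $W'$ in
the same way from copies $\Omega_{n,k}$, for $n\in E$ and $1\le k<n$. Let $A_E$ be the
subact of $W\times W'$ generated by all the pairs $(w,\top)$ and $(J_n,I_{n,k})$, where
subscripts indicate the copy. We count the preimages $(v,v')$ under $a$ of an element
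$(w,w')$ of sort $Y$ in $A_E$.
\begin{itemize}
\item Suppose $w=w'=\top$. Each $(I_n,\top)$ is a preimage, so there are infinitely
many.
\item Suppose $w'\ne\top$, say $w'\in\Omega_{n,k}$. By $(*)$ there is at most one choice
for $v'$. Moreover $(v,v')$ must belong to $\gen{(J_n,I_{n,k})}$, so $v\in\Omega_n$, and
there are at most two choices for $v$.
\item Suppose $w'=\top$ and $w\ne\top$, say $w\in\Omega_n$. There is at most one choice
for $v$, and it lies in $\Omega_n\setminus\{\top\}$. Then $v'$ is either $\top$ or one
of the $I_{n,k}$. The pair $(v,I_{n,k})$ belongs to $A_E$ if and only if some $s:X\to X$
satisfies $sJ_n=v$ and $sI=I$, and this does not depend on $k$. So the number of
preimages is $0$, $1$ or $n$. It is $n$ when $w=aJ_n$.
\end{itemize}
Therefore, for $n\ge3$, the element $(\top,\top)$ of sort $Z$ satisfies the local formula
\[
\exists y\,\bigl(cy=z\ \wedge\ \exists^{=n}x\,(ax=y)\bigr)
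\]
if and only if $n\in E$. As $E$ varies we get continuum many local types, against
(W2)(ii).
\end{proof}

The next lemma is the step that yields regularity.

\begin{lem}\label{lem:idempotent}
Suppose that $F_X$ has fewer than $2^{\aleph_0}$ congruences. If a simple subact of
$F_X$ contains an endomorphism of $X$, then it contains an idempotent one.
\end{lem}

\begin{proof}
Let $T$ be the set of endomorphisms of $X$ in the simple subact. It is closed under
composition on the left with any endomorphism. If $c,d\in T$, then $d\in\gen{c^2}$, so
$d=(sc)c$ for some $s:X\to X$. Hence
\[
Tc=T\qquad\text{for all }c\in T.
\]

Assume that $T$ has no idempotent. We claim that $\ann(c)\subsetneq\ann(cd)$ for all
$c,d\in T$. The inclusion is clear. Choose $t\in T$ with $td=d$, and then $f,g\in T$ with
$fc=t$ and $gc=t^2$. We have $fcd=d=gcd$, whereas $fc\ne gc$ because $t$ is not
idempotent. This proves the claim.

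Write $c\prec c'$ when $c'\in cT$. This relation is transitive, and it is irreflexive
by the claim. It is non-empty because $c\prec c^2$. It is also dense: any $d\in T$ is a
product $d'd''$ of two elements of $T$, and then $c\prec cd'\prec cd$. So there is a
family $(c_q)_{q\in\mathbb Q}$ in $T$ with $c_p\prec c_q$ whenever $p<q$. The congruences
$\ann(c_q)$ increase strictly with $q$. The congruences $\bigcup_{q<r}\ann(c_q)$, for
$r\in\mathbb R$, are thus pairwise distinct, a contradiction.
\end{proof}

\begin{lem}\label{lem:shape}
Condition \textup{(W2)} implies \textup{(W3)(i)} and \textup{(W3)(ii)}.
\end{lem}

\begin{proof}
A congruence on $F_X$ can be read off from the local type of the generator of the
quotient. This gives (W3)(i).

Let $X$ be high. We first check that $I_X$ contains all non-invertible arrows out of
$X$. Let $s:X\to X'$ and $r:X'\to X$ satisfy $rs=1$. Composition with $r$ is an
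isomorphism from $F_X$ onto $\gen r\subseteq F_{X'}$. As $F_X$ is not simple,
Lemma~\ref{lem:height} shows that $r\notin I_{X'}$. So $r$ is a split monomorphism as
well as a split epimorphism, and $s$ is invertible.

Since $I_X$ is simple, it remains to find an element of $I_X$ with low codomain. Take any
$a:X\to Y$ in $I_X$. If $Y$ is low, we are done. Otherwise, take $a'\in I_Y$. The arrow
$a'a$ generates $I_X$, so $a=ga'a$ for some $g$. Now $ga'$ is an endomorphism of $Y$ in
the simple act $I_Y$. By Lemma~\ref{lem:idempotent}, $I_Y$ contains an idempotent $e$.
Split it as $e=ip$, with $p:Y\to Y_0$ and $pi=1$. Then
$F_{Y_0}\cong\gen p=\gen e=I_Y$, so $Y_0$ is low, and $pa$ is the required arrow.
\end{proof}

Both remaining implications use the following consequences of (W3)(ii).

\begin{lem}\label{lem:facts}
Assume \textup{(W3)(ii)}, and let $Y$ be low.
\begin{enumerate}
\item Every split monomorphism out of a high object is invertible.
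\item If $u:X\to Y$, then $\cC(X,Y)=\Aut(Y)u$. If moreover $X$ is high, every
non-invertible arrow out of $X$ is of the form $gu$.
\item If there is an arrow $X\to X'$, then $X$ has an arrow to $Y$ if and only if $X'$
has one.
\end{enumerate}
\end{lem}

\begin{proof}
When $X$ is low, (ii) and (iii) follow from the definition. Let $X$ be high, and let
$a:X\to Y'$ be as in (W3)(ii). If a non-invertible arrow $ga$ were a split monomorphism,
then so would be $a$. Its retraction would be invertible, and $X$ would be low. This
proves (i). Any $u:X\to Y$ is non-invertible, so $u=ha$ with $h:Y'\to Y$, and $h$ is
invertible. This proves (ii). For (iii), suppose that $X$ has an arrow $u$ to $Y$. An
arrow $X\to X'$ is either invertible or of the form $gu$, and in the second case a
retraction of $g$ is an arrow $X'\to Y$. The converse is clear.
\end{proof}

\begin{lem}\label{lem:groupoid}
Condition \textup{(W2)} implies \textup{(W3)(iii)}.
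\end{lem}

\begin{proof}
By Lemma~\ref{lem:shape}, we may use Lemma~\ref{lem:facts}. Fix $Y$ and $O$, and write
$\cG=\cG(Y,O)$. If $X$ has an arrow to $Y$, let $R(X)$ be the set of equivariant maps
$\cC(X,Y)\to O$. Otherwise let $R(X)$ be empty. By Lemma~\ref{lem:facts}(iii), the
formula $(f\varphi)(u)=\varphi(uf)$ makes $R$ an act. Evaluation at the identity
identifies $R(Y)$ with $O$. Each $a:X\to Y$ then acts by $\varphi\mapsto\varphi(a)$, which
is injective by Lemma~\ref{lem:facts}(ii).

Given a functor $M:\cG\to\Set$, we enlarge $R$ to an act $R[M]$. For each object
$(X,\varphi)$ of $\cG$ and each $m\in M(\varphi)$, add an element $(\varphi,m)$ of sort $X$.
Set
\[
f(\varphi,m)=
\begin{cases}
(f\varphi,M(f)m)&\text{if $f$ is invertible,}\\
f\varphi&\text{otherwise.}
\end{cases}
\]
This respects composition because, by Lemma~\ref{lem:facts}(i), a composite $gf$ with
high domain is invertible only when both $f$ and $g$ are.

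Fix $o\in O$. Let $(X,\varphi)$ be an object of $\cG$ with automorphism group $\Gamma$.
Choose $a:X\to Y$, and $h\in\Aut(Y)$ with $\varphi(a)=ho$. In $R[M]$, the solutions of
$ax=ho$ form the $\Gamma$-set $\{\varphi\}\sqcup M(\varphi)$. If
$U\subseteq\Sub(\Gamma)$ is clopen, the statement that the stabilizer of $x$ in $\Gamma$
belongs to $U$ is a Boolean combination of equations $gx=x$. By counting solutions, and
discounting the fixed point $\varphi$, we see that the local type of $o$ in $R[M]$
determines whether $M(\varphi)$ has an element with stabilizer in $U$.

If $\cG$ had infinitely many isomorphism classes, we could take $M$ to be empty or a
singleton on each class independently. This would give continuum many local types. If
some $\Gamma$ were not thin, as witnessed by $\Delta_0,\Delta_1,\dots$, we could take $M$
supported on the class of $\varphi$, with $M(\varphi)=\bigsqcup_{n\in E}\Gamma/\Delta_n$ for
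an arbitrary $E\subseteq\mathbb N$. Taking for $U$ a small enough clopen neighborhood of
$\Delta_n$, we would recover from the local type of $o$ whether $n\in E$. Both cases
contradict (W2)(ii).
\end{proof}

\begin{lem}\label{lem:sufficient}
If \textup{(W3)} holds, then every act is $\omega$-stable.
\end{lem}

\begin{proof}
Let $N$ be an $\aleph_1$-saturated act and let $P$ be a countable subact. It is enough to
show that the elements of each sort of $N$ realize countably many types over $P$.

\medskip\noindent\emph{Step 1: the components of $N$.}
Let $y$ be an element of low sort $Y$, put $H=\Aut(Y)$, and let $L\le H$ be the stabilizer
of $y$. We identify the orbit $Hy$ with $O=H/L$. Let $N_y$ be the set of elements of $N$
that some arrow sends into $Hy$. By Lemma~\ref{lem:facts}, both $N_y$ and its complement
are subacts. Furthermore, the elements of $N_y\setminus\gen y$ have high sorts, and
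non-invertible arrows send $N_y$ into $\gen y$.

For an object $(X,\varphi)$ of $\cG=\cG(Y,O)$, put
\[
B_y(\varphi)=\{x\in N(X):ux=\varphi(u)\text{ for all }u:X\to Y\},\qquad
M_y(\varphi)=B_y(\varphi)\setminus\gen y.
\]
It suffices to test one $u$, so $B_y(\varphi)$ is definable over $y$. Both $B_y$ and $M_y$
are functors on $\cG$, and the sets $M_y(\varphi)$ partition $N_y\setminus\gen y$. A
non-invertible arrow $gu$ is constant on $B_y(\varphi)$, with value $g\varphi(u)$.
Consequently:
\begin{itemize}
\item[$(**)$] If $\ann(y)=\ann(y')$, then the isomorphism $\gen y\to\gen{y'}$ sending $y$
to $y'$, together with any isomorphism of functors $M_y\to M_{y'}$, is an isomorphism of
acts $N_y\to N_{y'}$.
\end{itemize}
Saturation has not been used so far, so $(**)$ holds in any act.

\medskip\noindent\emph{Step 2: counting the components.}
Choose representatives $\varphi$ of the finitely many isomorphism classes of $\cG$, in a way
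that depends only on $Y$ and $L$. The \emph{multiplicity} of a subgroup $\Delta\le\Gamma$ in a
$\Gamma$-set is the number of orbits isomorphic to $\Gamma/\Delta$, taken in
$\mathbb N\cup\{\infty\}$. Let $\mu(y)$ be the list of all multiplicities in the sets
$M_y(\varphi)$, under the groups $\Gamma=\Aut(\varphi)$. We claim that, for a given $\ann(y)$,
there are only countably many possible values of $\mu(y)$.

Fix $\varphi$ and write $B=B_y(\varphi)$. Distinct subgroups $\Delta$ of $\Gamma$ give distinct
congruences $\{(f,f\delta):\delta\in\Delta\}$ on $F_X$, so $\Sub(\Gamma)$ is countable. For each
$\Delta$, the condition ``$x\in B$ and $x$ has stabilizer $\Delta$'' is a partial type
$p_\Delta$ over $y$. Let $Z\subseteq\Sub(\Gamma)$ be the set of stabilizers of elements of $B$.
It is invariant under conjugation, and it is closed by saturation. Being countable and
compact, it is the closure of its set of isolated points. Since $\Gamma$ is thin, these
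isolated points form finitely many conjugacy classes.

If $\Delta\in Z$ is not isolated, every finite part of $p_\Delta$ has infinitely many
solutions. Then $p_\Delta$ has uncountably many solutions by saturation, and $\Delta$ has
multiplicity $\infty$ in $B$, because orbits are countable. So all multiplicities in $B$ are
determined by finitely many conjugacy classes and their multiplicities. This leaves
countably many possibilities.

These data and $\ann(y)$ determine the multiplicities in $M_y(\varphi)$. If $\Delta$ has finite
multiplicity in $B$, we subtract its multiplicity in $B\cap\gen y$. If it has multiplicity
$\infty$ in $B$, then $p_\Delta$ again has uncountably many solutions, while $\gen y$ is
countable, so the multiplicity remains $\infty$. The claim follows.

\medskip\noindent\emph{Step 3: counting the types.}
Fix a sort $X$ and an arrow $a:X\to Y$ with $Y$ low. To each $b\in N(X)\setminus P$ we attach
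the following data: the congruence $\ann(b)$; whether or not $ab\in P$; the element $ab$ if it
lies in $P$; and the list $\mu(ab)$ if it does not. Note that $\ann(b)$ determines $\ann(ab)$.
By (W3)(i) and Step~2, the data take countably many values. Let $b$ and $b'$ have the same data,
and put $y=ab$ and $y'=ab'$. We show that $b$ and $b'$ have the same type over $P$.

We use an elementary fact about a set-valued functor on a groupoid. If two elements over the
same object have the same stabilizer, then some automorphism of the functor sends the first to
the second and fixes everything outside their orbits.

Suppose that $y=y'\in P$. Then $\gen y\subseteq P$, so $b$ and $b'$ lie in the same set
$M_y(\varphi)$. They have the same stabilizer, and their orbits under $\cG$ avoid $P$. By the
fact just stated and $(**)$, some automorphism of $N_y$ sends $b$ to $b'$ and fixes $P\cap N_y$.
It extends to $N$ by the identity.

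Suppose now that $y,y'\notin P$. Then $N_y$ and $N_{y'}$ avoid $P$, and they are equal or
disjoint. By the L\"owenheim--Skolem theorem, there is a countable elementary substructure $N'$
of $N$ that contains $P$, $b$ and $b'$, and in which $\mu(y)$ and $\mu(y')$ keep their values.
Indeed, it suffices to include countably many orbits for each of countably many subgroups. We
work in $N'$. A countable $\Gamma$-set is determined by its multiplicities, so $M_y\cong M_{y'}$,
and $(**)$ gives an isomorphism $N'_y\to N'_{y'}$ sending $y$ to $y'$.

We can arrange for it to send $b$ to $b'$. If $b=fy$ for some $f$, then $(1,fa)\in\ann(b)$, so
$b'=fy'$ and there is nothing to do. Otherwise, $b\in M_y(\varphi)$ and $b'\in M_{y'}(\varphi)$
for the same $\varphi$, namely the one sending $a$ to the coset $L$. They have the same stabilizer,
so we may adjust the isomorphism by an automorphism of $M_{y'}$. Finally, extend it by its inverse
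on $N'_{y'}$ if the two components are distinct, and by the identity elsewhere. The result is an
automorphism of $N'$ that fixes $P$ and sends $b$ to $b'$.
\end{proof}

Lemmas~\ref{lem:chain} and~\ref{lem:local} give (W1)$\Rightarrow$(W2), and
Lemmas~\ref{lem:shape} and~\ref{lem:groupoid} give (W2)$\Rightarrow$(W3). With
Lemma~\ref{lem:sufficient}, this proves Theorem~\ref{thm:main}.

\section{Concluding remarks}

For a finite category, (W3)(i) and (W3)(iii) hold automatically, so universal $\omega$-stability
is decided by (W3)(ii). For infinite categories, the many-sorted case allows more than
Corollary~\ref{cor:monoid} suggests. In an $\omega$-stabilizer, clause (b) forces the group $eSe$
to be finite as soon as the group of units is. The next example shows that a high object with no
non-trivial automorphism can lie over a low object with infinitely many.

\begin{exmp}
Let $K$ be a subgroup of a countable group $H$. Let $\cC$ have two objects $X$ and $Y$, with
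$\cC(X,X)=\{1\}$, $\cC(Y,Y)=H$, $\cC(X,Y)=H/K$ and $\cC(Y,X)=\varnothing$. An act is an $H$-set
together with a map from some set to its $K$-fixed points. The object $Y$ is low, $X$ is high, and
$\cG(Y,O)$ is the discrete groupoid on the $K$-fixed points of $O$. So $\cC$ is universally
$\omega$-stable if and only if $H$ has countably many subgroups and $K$ has finitely many fixed
points in each transitive $H$-set. For $H=\mathbb Z$, this holds exactly when $K\ne0$.
\end{exmp}

Superstability enters the proof only through Lemma~\ref{lem:chain}, and its role is to provide a
generator of $I_X$ in Lemma~\ref{lem:height}. All the other obstructions consist of continuum many
types in one variable over the empty set. We do not know whether superstability can be dropped from
(W1), that is, whether a countable category all of whose acts are small must be universally
$\omega$-stable.

\end{document}
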